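\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\veps}{\varepsilon}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Almost sure and everywhere growth of Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ have zero mean on the circle. We prove that, for almost every $(\alpha,x)$, the sums $\sum_{k<n}f(x+k\alpha)$ are $o(n^{1/2}(\log n)^{1+\veps})$ if $f$ is square integrable, and are not $O(n^{1/2}(\log n)^{1/8})$ if $f$ is a generic continuous function. The factors previously known were $(\log n)^{3/2+\veps}$ and $(\log\log n)^{1/2-\veps}$. We also show that, once one of the two variables is fixed, a generic continuous function has no slow point at all in the other one, and we find the exact growth exponent for generic H\"older functions.
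\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a function with zero mean on $\TT=\RR/\ZZ$ and let $S_{n,\alpha}f(x)=\sum_{k=0}^{n-1}f(x+k\alpha)$. Bayart, Buczolich and Heurteaux \cite{BBH} showed that the size of these sums at a typical pair $(\alpha,x)$ is close to $n^{1/2}$ in the sense of measure and close to $n$ in the sense of category, when $f$ is a generic continuous function. Our main purpose is to improve both the upper and the lower bound in the first of these results. We also give optimal forms of their results in which one variable is fixed.

We keep their framework. Throughout, $G$ is a nontrivial compact connected metric abelian group with Haar probability measure $\mu$. We write $\mathcal C_0(G)$ and $L^2_0(G)$ for the spaces of real continuous and real square integrable functions with zero mean, and $S_{n,u}f(x)=\sum_{k=0}^{n-1}f(x+ku)$. Given $\psi:\NN\to[1,+\infty)$, the set of fast pairs is
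$$\mathfrak E_\psi(f)=\left\{(u,x)\in G^2;\ \limsup_n\frac{|S_{n,u}f(x)|}{\psi(n)}=+\infty\right\}.$$

By \cite[Theorem 1.2, Remarks 4.2 and 4.5]{BBH}, this set is null for every $f\in L^2_0(G)$ when $\psi(n)=n^{1/2}(\log n)^{3/2+\veps}$, and it has full measure for a generic $f\in\mathcal C_0(G)$ when $\psi(n)=n^{1/2}(\log\log n)^{1/2-\veps}$. These estimates come respectively from the Menshov--Rademacher inequality and from the law of the iterated logarithm. Further rates, for more regular functions and for weighted means, were obtained in \cite{Col,CGM}, but we know of no improvement of either estimate for general $f$.

\begin{theorem}\label{thm:main}
Let $\varphi:\NN\to[1,+\infty)$ be nondecreasing and let $\psi(n)=n^{1/2}\varphi(n)$.
\begin{enumerate}[(i)]
\item If $\displaystyle\sum_n\frac{\log n}{n\varphi(n)^2}<+\infty$, then every $f\in L^2_0(G)$ satisfies $S_{n,u}f(x)=o(\psi(n))$ for almost every $(u,x)\in G^2$.
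\item If $\displaystyle\sum_n\frac{1}{n\varphi(n)^8}=+\infty$, then $\mu\otimes\mu(\mathfrak E_\psi(f))=1$ for all $f$ in a residual subset of $\mathcal C_0(G)$.
\end{enumerate}
\end{theorem}

For instance, one can take, for large $n$,
$$\psi(n)=n^{1/2}\log n\,(\log\log n)^{1/2+\veps}\ \text{ in (i)},\qquad \psi(n)=n^{1/2}(\log n\,\log\log n)^{1/8}\ \text{ in (ii)}.$$
Thus the law of the iterated logarithm fails by a power of $\log n$ for a generic continuous function. The critical power lies between $1/8$ and $1$. We have not been able to determine it.

Part (i) combines the orthogonality of the sequence $f(x+ku)$ with its stationarity. The larger part of the work is (ii), for which random signs are of no use. We start instead from a periodization of $e^{-\pi s^2y^2}\cos(2\pi Ry^2)$. When $R$ is large, its Birkhoff sums imitate theta sums in two variables over a long thin strip, whose large values come from the cusp excursions of a diagonal flow of $\mathrm{Sp}_4(\RR)$. The almost sure growth of theta sums in one variable was found in \cite{FJK,FK}. In several variables, Marklof and Welsh \cite{MW1,MW2} proved upper bounds for dilates of a fixed region. The exponent $8$ in (ii) is the one which appears for two variables in \cite[Theorem 1.2]{MW2}.

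\medskip

Next we fix the transformation. Let $T$ be a uniquely ergodic homeomorphism of a compact metric space $\Omega$, whose invariant probability measure $\mu$ has no atom. We define $\mathcal C_0(\Omega)$ as above and put $S_{n,T}f=\sum_{k<n}f\circ T^k$. Let $\mathcal E_\psi(f)$ be the set of those $x$ for which $|S_{n,T}f(x)|/\psi(n)$ is unbounded. When $\psi(n)=o(n)$ and $f$ is generic, this set has full measure by the work of Krengel \cite{Kr} and of Liardet and Voln\'y \cite{LV}. According to \cite[Theorems 1.1 and 1.5]{BBH}, it is also residual if $\mu$ has full support, and its complement has Hausdorff dimension zero if $T$ is an irrational rotation of $\TT$. In fact the complement is empty.

\begin{theorem}\label{thm:everyx}
Let $\psi(n)=o(n)$. Then $\mathcal E_\psi(f)=\Omega$ for all $f$ in a residual subset of $\mathcal C_0(\Omega)$.
\end{theorem}

The same happens if we fix the starting point and let the translation vary.

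\begin{theorem}\label{thm:everyu}
Let $\psi(n)=o(n)$. For all $f$ in a residual subset of $\mathcal C_0(G)$,
\begin{enumerate}[(i)]
\item $(u,0)\in\mathfrak E_\psi(f)$ for every $u\in G$;
\item $G^2\setminus\mathfrak E_\psi(f)$ is contained in the product of two meager subsets of $G$.
\end{enumerate}
\end{theorem}

This strengthens \cite[Theorem 1.3 and Corollary 1.4]{BBH}. Question 6.1 of \cite{BBH} asks for the exponent which governs $S_{n,u}f(0)$ for almost every $u$. By (i), no exponent smaller than $1$ is possible.

\medskip

Our last result concerns the Banach space $\mathcal C_0^\xi(\TT)$ of $\xi$-H\"older functions with zero mean, $0<\xi<1$, with the norm $\|f\|_\infty+\lip_\xi(f)$. Let $\alpha$ be irrational, let $(q_k)$ be the denominators of its convergents and let $\tau=\limsup_k\log q_{k+1}/\log q_k\in[1,+\infty]$ be its type. Theorem 1.6 of \cite{BBH} provides $f\in\mathcal C_0^\xi(\TT)$ such that, for $0<\nu<1-\xi$, the set $\mathcal F_\nu(f)$ of points where $S_{n,\alpha}f(x)=O(n^\nu)$ has dimension at most $\sqrt{\xi/(1-\nu)}$.

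\begin{theorem}\label{thm:holder}
For all $f$ in a dense open subset of $\mathcal C_0^\xi(\TT)$ and for every $x\in\TT$,
$$\limsup_n\frac{\log|S_{n,\alpha}f(x)|}{\log n}=1-\frac\xi\tau.$$
\end{theorem}

So $\mathcal F_\nu(f)$ is empty for $\nu<1-\xi/\tau$ and is the whole circle for $\nu>1-\xi/\tau$. This answers \cite[Question 5.3]{BBH} and gives the genericity for the H\"older norm discussed in \cite[Section 6.3]{BBH}.

\section{Useful lemmas}

We write $e(t)=e^{2\pi it}$, we denote by $\|t\|$ the distance from $t$ to $\ZZ$, and $\lambda$ is the Lebesgue measure on $\TT$. A character of $G$ is a continuous homomorphism $\chi:G\to\TT$. Since $G$ is connected, a nontrivial character is onto and sends $\mu$ to $\lambda$. In particular, its multiples $p\chi$, $p\geq1$, are nontrivial and distinct.

The set $G_0$ of those $u$ for which $x\mapsto x+u$ is uniquely ergodic is dense and has full measure \cite[Chapter 4]{KN}. Real trigonometric polynomials with zero mean are dense in $\mathcal C_0(G)$, and their Birkhoff sums are bounded for each $u\in G_0$.

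The first lemma is a maximal inequality. Its point is that all the dyadic ranges of $n$ together cost no more than a single range does in the Menshov--Rademacher inequality. Dyadic decompositions of this kind are a standard tool for stationary sequences, see \cite{Rio,Wu,Cu}.

\begin{lemma}\label{lem:maximal}
Let $T$ preserve a probability measure $\mathbb P$, let $S_n=\sum_{k<n}F\circ T^k$ and let $J\geq1$. If $\mathbb E|S_{2^i}|^2\leq 2^i$ for $0\leq i<J$, then, for all $t>0$,
$$\mathbb P\left(\max_{1\leq n<2^J}\frac{|S_n|}{n^{1/2}}>t\right)\leq\frac{16J^2}{t^2}.$$
\end{lemma}

\begin{proof}
For $i<J$, let
$$Y_i=\sup_{j\geq i}\ 2^{-j/2}\max_{0\leq l<2^{j+1-i}}\big|S_{2^i}\circ T^{l2^i}\big|.$$
By invariance of $\mathbb P$, and by summing a geometric series under the expectation,
$$\mathbb P(Y_i>s)\leq\sum_{j\geq i}2^{j+1-i}\,\mathbb P\big(2^j<|S_{2^i}|^2/s^2\big)\leq 2^{2-i}\,\frac{\mathbb E|S_{2^i}|^2}{s^2}\leq\frac4{s^2}.$$
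Hence $\mathbb E(Y_i-s)_+\leq4/s$. If $2^j\leq n<2^{j+1}$, the binary expansion of $n$ splits $[0,n)$ into intervals $[l2^i,(l+1)2^i)$ with $l<2^{j+1-i}$, at most one for each $i\leq j$. Therefore $|S_n|\leq n^{1/2}\sum_{i<J}Y_i$ for all $n<2^J$. Finally, Markov's inequality gives
\[
\mathbb P\Big(\sum_{i<J}Y_i>t\Big)\leq\mathbb P\Big(\sum_{i<J}\Big(Y_i-\frac t{2J}\Big)_+>\frac t2\Big)\leq\frac2t\cdot J\cdot\frac{8J}t.\qedhere
\]
\end{proof}

The next two lemmas will produce functions which are constant along a long piece of every orbit.

\begin{lemma}\label{lem:urysohn}
Let $\mu$ be a Borel probability measure on a compact metric space $\Omega$ and let $F\subset\Omega^2$ be compact. Suppose that a Borel set $E$ satisfies $\mu(E)>1/5$ and $(E\times E)\cap F=\varnothing$. Then there are $\eta\in[1/5,1]$ and $g\in\mathcal C_0(\Omega)$ with $\|g\|_\infty\leq1$ such that
$$(y,y')\in F\implies g(y)=\eta\ \text{ or }\ g(y')=\eta.$$
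\end{lemma}

\begin{proof}
By regularity we may assume that $E$ is compact. It then has an open neighbourhood $V$ with $(V\times V)\cap F=\varnothing$. Take a continuous $\phi$ with $\mathbf 1_E\leq\phi\leq\mathbf 1_V$, and put $\eta=\int\phi\,d\mu$ and $g=\eta-\phi$.
\end{proof}

The following statement is a form of the Rokhlin lemma for the maps $t\mapsto kt$, for which see \cite{AC}. Almost invariant sets for these maps also underlie the counterexamples to Khintchine's conjecture \cite{Ma,QW}. We give a direct proof, by the familiar device of a random ordering.

\begin{lemma}\label{lem:dilations}
For every $N\geq2$ there is a Borel set $E\subset G$ with $\mu(E)>1/5$ and with the following property. If $u\in G$, $1\leq k,k'\leq N$ and $2<k'/k<8$, then $ku$ and $k'u$ do not both belong to $E$.
\end{lemma}

\begin{proof}
Taking a preimage under a nontrivial character, we may assume that $G=\TT$. Let $\Phi$ be the set of the integers $\prod_{p\leq N}p^{e_p}$, where $p$ is prime and $0\leq e_p<J$. For each $k\leq N$, the ratio $\rho_k=|\Phi\cap k\Phi|/|\Phi\cup k\Phi|$ tends to $1$ as $J\to\infty$.

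Cut $\TT$ into $L$ equal arcs and order them uniformly at random. For $t\in\TT$, let $a(t)$ be the element $a$ of $\Phi$ for which the arc containing $at$ comes first, the smallest such $a$ in case of a tie. If $t$ is irrational and $L$ is large, the points $at$, $a\in\Phi\cup k\Phi$, lie in different arcs. The first of them then has its index in $\Phi\cap k\Phi$ with probability $\rho_k$, and in that case $ka(kt)=a(t)$. Choosing $J$ and then $L$ large, and integrating in $t$, we find an ordering for which
$$W=\{t\in\TT;\ ka(kt)\neq a(t)\text{ for some }k\leq N\}$$
has measure less than $1/(40N^2)$. Note that $W$ is a finite union of intervals.

One of the four sets on which $\lfloor\log_2a(t)\rfloor$ has a given residue modulo $4$ has measure at least $1/4$. Let $E$ be obtained from it by removing $\bigcup_{k\leq N}kW$. As $\lambda(kW)\leq k\lambda(W)$, we have $\lambda(E)>1/5$. Suppose that $kt,k't\in E$ with $k,k'$ as in the statement. Then $t\notin W$, so $a(kt)/a(k't)=k'/k\in(2,8)$. The integer parts of $\log_2a(kt)$ and $\log_2a(k't)$ thus differ by $1$, $2$ or $3$, a contradiction.
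\end{proof}

\section{Growth of Birkhoff sums - I}\label{sec:measure}

This section contains the proof of Theorem \ref{thm:main}.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (i)]
Assume that $\|f\|_2=1$. The map $(u,x)\mapsto(u,x+u)$ preserves $\mu\otimes\mu$. Since $G$ is divisible, for $k\neq l$ the endomorphism $(u,x)\mapsto(x+ku,x+lu)$ of $G^2$ is onto, and so it preserves $\mu\otimes\mu$ too. The functions $f(x+ku)$ are therefore orthonormal, as was observed in \cite{BBH}, and Lemma \ref{lem:maximal} applies. With $N_r=2^{2^r}$ and $\veps>0$, it gives
$$\mu\otimes\mu\left(\max_{N_r\leq n<N_{r+1}}\frac{|S_{n,u}f(x)|}{\psi(n)}>\veps\right)\leq\frac{64\cdot4^r}{\veps^2\varphi(N_r)^2}\leq\frac C{\veps^2}\sum_{N_{r-1}\leq n<N_r}\frac{\log n}{n\varphi(n)^2}.$$
The right-hand side is summable in $r$, and we conclude by the Borel--Cantelli lemma.
\end{proof}

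\subsection{A theta function}

We need the classical link between theta sums and the symplectic group (see \cite{MW1,MW2}, and \cite{GMO} for limit laws). Only the modulus of a theta sum with Gaussian weights will matter, and this allows a short direct treatment.

Let $H=\mathrm{Sp}_4(\RR)$ act on the column vectors $v=(h,h')\in\RR^2\times\RR^2$. Let $K=H\cap\mathrm O(4)$, and let $\Gamma$ be the lattice of $H$ formed by the integer matrices congruent to the identity modulo $2$. For $A\in\mathrm{GL}_2(\RR)$ and a real symmetric $2\times2$ matrix $B$, put
$$M(A,B)=\begin{pmatrix}A&0\\ A^{-\top}B&A^{-\top}\end{pmatrix}\in H.$$
These are the elements of $H$ which preserve the plane $h=0$, and
\begin{equation}\label{eq:product}
M(A,B)M(U,S)=M(AU,U^\top BU+S).
\end{equation}
Each element of $H$ can be written uniquely as $\kappa M(Y^{1/2},B)$, with $\kappa\in K$ and $Y$ positive definite. In these coordinates the Haar measure is $(\det Y)^{-3}d\kappa\,dY\,dB$.

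For $M\in H$ and $z\in\TT^4$, we define
$$\Theta(M,z)=\sum_{v=(h,h')\in\ZZ^4}(-1)^{h\cdot h'}e(v\cdot z)\,e^{-\pi|Mv|^2/2}.$$
The symmetry $v\mapsto-v$ shows that $\Theta$ is real. Moreover $\Theta(\kappa M,z)=\Theta(M,z)$ for $\kappa\in K$, and $\Theta(M\gamma,\gamma^\top z)=\Theta(M,z)$ for $\gamma\in\Gamma$, because $\gamma v\equiv v$ modulo $2$. Hence $\Theta$ is a $K$-invariant function on
$$\mathcal X=(H\times\TT^4)/\Gamma,\qquad\text{where }(M,z)\gamma=(M\gamma,\gamma^\top z).$$

The Haar measures induce a probability measure $\sigma$ on $\mathcal X$, invariant under the left action of $H$. This action is ergodic. Indeed, an invariant function in $L^2(\mathcal X)$ depends only on $z$, and its Fourier coefficients are constant on the orbits of $\Gamma$ in $\ZZ^4$. These orbits are infinite, except for $\{0\}$.

\begin{lemma}\label{lem:poisson}
For $b,y\in\RR^2$,
$$\Theta\big(M(A,B),(b-By,-y)\big)=2|\det A|\,\Big|\sum_{m\in\ZZ^2}e^{-\pi|A(m+y)|^2}e\big(\tfrac12m\cdot Bm+b\cdot m\big)\Big|^2.$$
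\end{lemma}

\begin{proof}
Expand the square as a sum over the pairs $(m+h,m)$ and write $c=m+h/2+y$. This gives
$$\sum_{h}e^{-\pi|Ah|^2/2}\,e\big(h\cdot(b-By)\big)\sum_m e^{-2\pi|Ac|^2}e(Bh\cdot c).$$
By the Poisson summation formula, the inner sum is
$$\frac1{2|\det A|}\sum_{h'\in\ZZ^2}e^{-\pi|A^{-\top}(Bh+h')|^2/2}\,e\big(-h'\cdot(h/2+y)\big).$$
It remains to note that $|M(A,B)v|^2=|Ah|^2+|A^{-\top}(Bh+h')|^2$.
\end{proof}

\begin{lemma}\label{lem:tail}
There is $c>0$ such that $\sigma(\Theta>t)\geq ct^{-4}$ for all $t\geq1$.
\end{lemma}

\begin{proof}
For large $t$, let $\mathcal D_t$ be the set of the points $\big(\kappa M(Y^{1/2},B),(z',-y)\big)$ such that $\kappa\in K$, $z'\in\TT^2$, the entries of $B$ belong to $[0,1]$, and
$$tI\leq Y\leq2tI,\qquad|y|\leq t^{-1/2}.$$
Its measure in $H\times\TT^4$ is at least a constant times $t^{-6}\cdot t^3\cdot t^{-1}=t^{-4}$. Apply Lemma \ref{lem:poisson} at such a point, with $A=Y^{1/2}$. The term $m=0$ has modulus at least $e^{-2\pi}$, the sum of the other terms tends uniformly to $0$ as $t\to\infty$, and $\det A\geq t$. Thus $\Theta\geq c't$ on $\mathcal D_t$, for an absolute constant $c'>0$.

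It now suffices to show that the projection $\mathcal D_t\to\mathcal X$ has multiplicity bounded independently of $t$. Suppose that $(M,z)$ and $(M,z)\gamma$ both belong to $\mathcal D_t$. If $v$ is one of the last two basis vectors, then $|M\gamma v|^2\leq1/t$. On the other hand, $|M(h,h')|^2\geq t$ for all integer vectors with $h\neq0$. So $\gamma$ preserves the plane $h=0$, that is, $\gamma=M(U,S)$ with integer matrices $U$ and $S$. By \eqref{eq:product}, $U^\top YU\leq2tI$ and the entries of $U^\top BU+S$ lie in $[0,1]$. The first condition bounds $U$, and the second one then bounds $S$.
\end{proof}

\subsection{Large values of theta sums over a strip}

From now on and until the end of this section, $\varphi$ and $\psi$ are as in part (ii) of Theorem \ref{thm:main}. We use the uniform decay of matrix coefficients in higher rank, which goes back to Cowling and Howe; see \cite[Theorem 1.1]{Oh}. It provides $C,\delta>0$ such that
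\begin{equation}\label{eq:decay}
|\langle\varpi(M)\phi,\phi'\rangle|\leq C\|M\|^{-\delta}\|\phi\|\,\|\phi'\|\qquad(M\in H)
\end{equation}
for every unitary representation $\varpi$ of $H$ without nonzero invariant vectors and all $K$-invariant vectors $\phi,\phi'$. By ergodicity, this applies to the functions with zero mean in $L^2(\mathcal X)$. The passage from \eqref{eq:decay} to a Borel--Cantelli statement follows the method of \cite{KM}.

We identify $\TT^6$ with the set of polynomials $P(k,\ell)$ of total degree at most $2$, with coefficients taken modulo $1$. For $s>0$, $u,x\in\RR$ and $k\in\ZZ$, let
$$Z_k=Z_k(u,x,P)=\sum_{\ell\in\ZZ}e^{-\pi s^2(x+ku+\ell)^2}e\big(P(k,\ell)\big).$$
We have $|Z_k|\leq D$, where $D=\sup_y\sum_\ell e^{-\pi s^2(y+\ell)^2}$.

\begin{lemma}\label{lem:theta}
There is $s>0$ such that, for almost every $(u,x,P)\in\RR^2\times\TT^6$,
\begin{equation}\label{eq:twosided}
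\sup_n\frac1{\psi(n)}\left(\Big|\sum_{k=0}^{n-1}Z_k\Big|+\Big|\sum_{k=0}^{n-1}Z_{-k}\Big|\right)=+\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_N=\diag(1/N,1,N,1)\in H$ and $t_j=\varphi(4^j)^2$. Since $\varphi$ is nondecreasing, our assumption implies $\sum_jt_j^{-4}=+\infty$. We say that $(M,z)$ is good if
$$\limsup_j\ \Theta(a_{2^j}M,z)/t_j=+\infty.$$

\noindent\textsc{First step: }almost every point of $H\times\TT^4$ is good. Fix an integer $l\geq1$ and let $E_j=\{w\in\mathcal X;\ \Theta(a_{2^j}w)>lt_j\}$. By Lemma \ref{lem:tail}, $\sum_j\sigma(E_j)=+\infty$. The sets $\{\Theta>lt_j\}$ are $K$-invariant, so \eqref{eq:decay} yields
$$|\sigma(E_i\cap E_j)-\sigma(E_i)\sigma(E_j)|\leq C2^{-\delta|i-j|}\sqrt{\sigma(E_i)\sigma(E_j)}.$$
The variance of $\sum_{j\leq J}\mathbf 1_{E_j}$ is thus at most a constant times its mean, and this mean tends to infinity with $J$. By Chebyshev's inequality, almost every point belongs to infinitely many $E_j$. We intersect over $l$.

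\smallskip
\noindent\textsc{Second step: }restriction to a subgroup. Let $Q$ be the six-dimensional subgroup of $H$ formed by the matrices
$$\beta=M(A,B),\qquad A=\begin{pmatrix}r&0\\su&s\end{pmatrix},\quad r,s>0,\ u\in\RR.$$
We claim that almost every point of $Q\times\TT^4$ is good.

The Lie algebra of $H$ is the direct sum of the subspaces $\mathfrak u^-$, $\mathfrak z$ and $\mathfrak u^+$ which are respectively contracted, fixed and expanded by conjugation by $a_N$, $N>1$. Here $\dim\mathfrak u^\pm=3$, and $\mathfrak z$ is the sum of $\RR\diag(1,0,-1,0)$ and of the copy of $\mathfrak{sl}_2$ acting on the second and fourth coordinates. By \eqref{eq:product}, conjugation by $a_N$ multiplies $u$, $B_{11}$, $B_{12}$ by $N$, $N^2$, $N$, and fixes $r$, $s$, $B_{22}$. So the Lie algebra of $Q$ is the sum of $\mathfrak u^+$, of $\RR\diag(1,0,-1,0)$ and of the lower triangular subalgebra of $\mathfrak{sl}_2$. A complement is $\mathfrak u^-\oplus\mathfrak{so}_2$.

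Let $K_0\subset K$ be the group of rotations of the second and fourth coordinates. The map $(\omega,\kappa,\beta)\mapsto\omega\kappa\beta$ from $\exp(\mathfrak u^-)\times K_0\times Q$ to $H$ is then a local diffeomorphism at $(\omega,\kappa,I)$ for $\omega,\kappa$ near the identity. By right translation, the same holds at $(\omega,\kappa,\beta)$ for all $\beta\in Q$. By the first step and Fubini's theorem, we can fix $\omega$ and $\kappa$ such that $(\omega\kappa\beta,z)$ is good for almost every $(\beta,z)$.

Now $a_N\omega\kappa\beta=\omega_N\kappa a_N\beta$, where $\omega_N=a_N\omega a_N^{-1}=I+O(1/N)$. For $N$ large and all $w\in\RR^4$,
$$\big|e^{-\pi|\omega_N\kappa w|^2/2}-e^{-\pi|w|^2/2}\big|\leq\frac CNe^{-|w|^2}.$$
Consequently, for fixed $\beta$,
$$|\Theta(a_N\omega\kappa\beta,z)-\Theta(a_N\beta,z)|\leq\frac CN\sum_{w\in\beta\ZZ^4}e^{-(w_1^2/N^2+w_2^2+w_3^2+w_4^2)}=O(1),$$
since each unit cube contains a bounded number of points of $\beta\ZZ^4$. This proves the claim.

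\smallskip
\noindent\textsc{Third step: }removal of the weights. Write $z=(b-By,-y)$, and put $x=uy_1+y_2$ and $P(m)=\frac12m\cdot Bm+b\cdot m$ for $m=(k,\ell)$. As $a_N\beta=M(\diag(1/N,1)A,B)$, Lemma \ref{lem:poisson} gives
$$\Theta(a_N\beta,z)=\frac{2rs}N\Big|\sum_{k\in\ZZ}w_N(k)Z_k\Big|^2,\qquad w_N(k)=e^{-\pi r^2(k+y_1)^2/N^2}.$$
Suppose that the supremum in \eqref{eq:twosided} is finite. The terms with $|k|\geq N^2$ contribute $O(1)$ to the last sum. For the other terms we sum by parts and use
$$\sum_{n\geq1}n^{1/2}\big|w_N(\pm n)-w_N(\pm(n-1))\big|=O(N^{1/2}).$$
We obtain $\sum_kw_N(k)Z_k=O(N^{1/2}\varphi(N^2))$, so $(\beta,z)$ is not good.

Thus \eqref{eq:twosided} holds for almost all $(r,s,u,B,b,y_1,x)$. It involves neither $r$ nor $y_1$, and it is unchanged if a constant is added to $P$. By Fubini's theorem, almost every $s>0$ has the required property.
\end{proof}

\subsection{From theta sums to Birkhoff sums}

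For a continuous function $f$ on $G$ or on $\TT$, we set
$$f^*(u,x)=\sup_n\frac{|S_{n,u}f(x)|}{\psi(n)},$$
so that $\mathfrak E_\psi(f)=\{f^*=+\infty\}$. In the next lemma, the six coefficients of $P$ are all generated by the two variables $u$ and $x$.

\begin{lemma}\label{lem:key}
For every $L>0$ there is $g\in\mathcal C_0(\TT)$ with $\|g\|_\infty\leq1$ and $\lambda\otimes\lambda(g^*>L)>1/5$.
\end{lemma}

\begin{proof}
Take $s$ from Lemma \ref{lem:theta} and let $(u,x,P)$ be uniformly distributed in $(0,1)^2\times\TT^6$. Adding $1/4$ to $P$, we see that the sequences $(Z_k)$ and $(iZ_k)$ have the same law. So do $(Z_k)$ and $(Z_{-k})$. Indeed $Z_{-k}(u,x,P)=Z_k(1-u,x,P')$ with $P'(k,\ell)=P(-k,\ell+k)$, and $P\mapsto P'$ is an automorphism of $\TT^6$. It follows from \eqref{eq:twosided} that $\psi(n)^{-1}\sum_{k=0}^{n-1}\re Z_k$ is unbounded with probability at least $1/4$. We can therefore fix $N$ such that the open set
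$$W=\left\{(u,x,P);\ \max_{n\leq N}\frac1{\psi(n)}\Big|\sum_{k=0}^{n-1}\re Z_k\Big|>2DL+1\right\}$$
has measure greater than $1/5$.

For $R>0$, consider the continuous function on $\TT$
$$F_R(y)=\sum_{\ell\in\ZZ}e^{-\pi s^2(y+\ell)^2}\cos\big(2\pi R(y+\ell)^2\big).$$
We have $\|F_R\|_\infty\leq D$, and its mean $c_R=\re\,(s^2-2iR)^{-1/2}$ tends to $0$ as $R\to\infty$. Moreover,
$$F_R(x+ku)=\re Z_k(u,x,P_R),\qquad\text{where }P_R(k,\ell)=R(x+ku+\ell)^2.$$
The coefficients of $P_R$ are $R\cdot(x^2,2xu,2x,u^2,2u,1)$. For almost every $(u,x)$, the six numbers in parentheses are linearly independent over $\QQ$, and the curve $R\mapsto P_R$ is then equidistributed in $\TT^6$ by the Kronecker--Weyl theorem. Since $W$ is open, Fatou's lemma gives
$$\liminf_{R_0\to\infty}\frac1{R_0}\int_0^{R_0}\lambda\otimes\lambda\big(\{(u,x);\ (u,x,P_R)\in W\}\big)\,dR>\frac15.$$
So the integrand exceeds $1/5$ for some $R$ which is large enough to satisfy $N|c_R|\leq1$. We take $g=(F_R-c_R)/(2D)$.
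\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (ii)]
Write $\mu_2=\mu\otimes\mu$. For a Borel set $V\subset G^2$ of positive measure and for $l\geq1$, let
$$\mathcal U(V,l)=\big\{f\in\mathcal C_0(G);\ \mu_2(V\cap\{f^*>l\})>\mu_2(V)/6\big\}.$$
This set is open, by Fatou's lemma and the lower semicontinuity of $f\mapsto f^*(u,x)$.

Let us show that it is dense. Take a trigonometric polynomial $h\in\mathcal C_0(G)$ and $\veps>0$. Since $h^*$ is finite on $G_0\times G$, there is $C$ with $\mu_2(h^*>C)<\mu_2(V)/30$. Let $g$ be given by Lemma \ref{lem:key} for $L=(l+C)/\veps$. Fix a nontrivial character $\chi$ and put $g_p=g\circ(p\chi)\in\mathcal C_0(G)$, so that $g_p^*(u,x)=g^*(p\chi(u),p\chi(x))$.

For any $\phi\in L^2(\TT^2)$, the functions $\phi(p\chi(u),p\chi(x))$ converge weakly in $L^2(G^2)$ to the constant $\int\phi$ as $p\to\infty$. Indeed, they form an orthonormal sequence when $\phi$ is a nonconstant exponential, and the general case follows because these compositions are isometries. Hence $\mu_2(V\cap\{g_p^*>L\})>\mu_2(V)/5$ for large $p$. As $(h+\veps g_p)^*\geq\veps g_p^*-h^*$ and $1/5-1/30=1/6$, we get $h+\veps g_p\in\mathcal U(V,l)$.

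Finally, let $(V_i)$ be a sequence of sets of positive measure which is dense in the measure algebra of $G^2$, and let $f$ belong to the residual set $\bigcap_{i,l}\mathcal U(V_i,l)$. Letting $l\to\infty$, we find $\mu_2(V\cap\mathfrak E_\psi(f))\geq\mu_2(V)/6$ for $V=V_i$, hence for every Borel set $V$. The choice $V=G^2\setminus\mathfrak E_\psi(f)$ ends the proof.
\end{proof}

\section{Growth of Birkhoff sums - II}

We now prove Theorems \ref{thm:everyx} and \ref{thm:everyu}. For $m\geq1$, the integer intervals $[m,2m)$ and $[4m,8m)$ will be called the two $m$-windows. If the mean of a sequence $(c_k)$ over one of them has modulus at least $\veps/10$, then
\begin{equation}\label{eq:window}
\Big|\sum_{k=0}^{n-1}c_k\Big|\geq\frac{\veps m}{20}\geq\frac{\veps n}{160}\qquad\text{for some }n\in\{m,2m,4m,8m\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:everyx}]
By compactness of $\Omega$, the set
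$$\mathcal U_l=\{f\in\mathcal C_0(\Omega);\ \forall x\in\Omega,\ \exists n,\ |S_{n,T}f(x)|>l\psi(n)\}$$
is open. It suffices to prove that it is dense for each $l\geq1$. Continuous coboundaries are dense in $\mathcal C_0(\Omega)$, since $f-S_{n,T}f/n$ is one and $S_{n,T}f/n\to0$ uniformly. So let $h$ be such a coboundary, let $\veps>0$ and let $m$ be large.

The Rokhlin lemma gives a Borel set $A$ such that $A,TA,\dots,T^{9m-1}A$ are disjoint and have total measure greater than $9/10$. Then $E=\bigcup_{0\leq i<2m}T^iA$ has measure greater than $1/5$, and $E\times E$ does not meet the compact set
$$F=\{(y,T^dy);\ y\in\Omega,\ 2m<d<7m\}.$$
Let $g$ and $\eta$ be given by Lemma \ref{lem:urysohn}. If $k$ is in the first window and $k'$ in the second, then $(T^kx,T^{k'}x)\in F$. Hence, for every $x$, we have $g(T^kx)=\eta$ throughout one of the two windows.

The Birkhoff sums of $h$ are uniformly bounded. So, if $m$ is large enough, independently of $x$, the mean of $(h+\veps g)(T^kx)$ over that window is at least $\veps/10$. Since $\psi(n)=o(n)$, \eqref{eq:window} shows that $h+\veps g\in\mathcal U_l$ for large $m$.
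\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:everyu}]
For (i), it suffices again to show that the open set
$$\mathcal V_l=\{f\in\mathcal C_0(G);\ \forall u\in G,\ \exists n,\ |S_{n,u}f(0)|>l\psi(n)\}$$
is dense. Let $h=\sum_{i=1}^dc_i\,e(\chi_i(\cdot))$ be a trigonometric polynomial in $\mathcal C_0(G)$. Its Birkhoff sums are not bounded uniformly in $u$, so we shall use several scales.

Let $\Sigma$ be the finite set of the sums $\sum_{i\in I}c_i$, $I\subset\{1,\dots,d\}$. Let $\veps>0$ be so small that all nonzero elements of $\Sigma$ have modulus at least $2\veps$, and choose $\delta\in(0,1)$ with $16\pi\delta\sum_i|c_i|\leq\veps/10$. The mean of $e(kt)$ over an $m$-window is within $16\pi\delta$ of $1$ if $\|t\|\leq\delta/m$, and within $\delta$ of $0$ if $\|t\|\geq1/(\delta m)$.

Take $m_0$ such that $\veps n/160>l\psi(n)$ for all $n\geq m_0$. Then take $m_0<m_1<\dots<m_d$ such that the $d+1$ intervals $\big(\delta/m_j,1/(\delta m_j)\big)$ are disjoint. We apply Lemma \ref{lem:dilations} with $N=8m_d$, and then Lemma \ref{lem:urysohn} with
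$$F=\{(ku,k'u);\ u\in G,\ 1\leq k,k'\leq N,\ 2<k'/k<8\}.$$
This gives $g$ and $\eta$ such that, for every $u$ and every $j$, $g(ku)=\eta$ throughout one of the two $m_j$-windows.

Let $u\in G$. For some $j$, the interval $\big(\delta/m_j,1/(\delta m_j)\big)$ contains none of the $d$ numbers $\|\chi_i(u)\|$. Over one of the $m_j$-windows, the mean of $(h+\veps g)(ku)$ is then within $\veps/10$ of $c+\veps\eta$ for some $c\in\Sigma$. Whether $c=0$ or not, $|c+\veps\eta|\geq\veps/5$. By \eqref{eq:window}, $h+\veps g\in\mathcal V_l$, which proves (i).

For (ii), choose dense sequences $(x_i)$ in $G$ and $(u_i)$ in $G_0$. By (i), applied after a translation, and by Theorem \ref{thm:everyx}, for all $f$ in a residual set, the sets
$$X=\{x;\ G\times\{x\}\subset\mathfrak E_\psi(f)\},\qquad U=\{u;\ \{u\}\times G\subset\mathfrak E_\psi(f)\}$$
contain respectively all the $x_i$ and all the $u_i$. Now $X=\bigcap_l\{x;\ \forall u,\ \exists n,\ |S_{n,u}f(x)|>l\psi(n)\}$ is a $G_\delta$ set by compactness, and so is $U$. Thus both are residual, and the complement of $\mathfrak E_\psi(f)$ lies in $(G\setminus U)\times(G\setminus X)$.
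\end{proof}

\section{H\"older functions and irrational rotations}

In this section $\alpha$ is a fixed irrational number, with convergents $p_k/q_k$. Recall that $|q_k\alpha-p_k|\leq1/q_{k+1}$. Coboundaries are not dense in $\mathcal C_0^\xi(\TT)$ \cite[Section 6.3]{BBH}, so we cannot argue as before. We show instead that a large Fourier coefficient can be detected along every orbit.

\begin{lemma}\label{lem:fourier}
Let $f\in\mathcal C_0^\xi(\TT)$, $q=q_k$ and $n=q_l\geq16q$. Then, for every $x\in\TT$,
$$\max_{j\leq2n}|S_{j,\alpha}f(x)|\geq\frac{q_{k+1}}{22}\left(|\hat f(q)|-18\lip_\xi(f)\,n^{-\xi}\right).$$
\end{lemma}

\begin{proof}
Denote the maximum by $S$ and let $L=\lip_\xi(f)$. For $0\leq j<n$, the point $j\alpha$ is within $1/n$ of $jp_l/n$, and the latter points run through all the multiples of $1/n$ in $\TT$. This has two consequences. First, every $\xi$-H\"older function $F$ satisfies the Denjoy--Koksma type inequality
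\begin{equation}\label{eq:dk}
\Big|\sum_{j=0}^{n-1}F(x+j\alpha)-n\int_\TT F\,d\lambda\Big|\leq2\lip_\xi(F)\,n^{1-\xi}.
\end{equation}
Second, there is $0\leq r<n$ with $\|r\alpha-1/(2q)\|\leq2/n\leq1/(8q)$.

Let $g=f(\cdot+r\alpha)-f$. Then $\|g\|_\infty\leq Lq^{-\xi}$, $\lip_\xi(g)\leq2L$ and $|\hat g(q)|\geq|\hat f(q)|$. Since $\lip_\xi(e(-q\,\cdot))\leq2\pi q^\xi$, the function $F=g\,e(-q\,\cdot)$ has $\lip_\xi(F)\leq9L$. By \eqref{eq:dk},
$$\Big|\sum_{j=0}^{n-1}g(x+j\alpha)e(-jq\alpha)\Big|\geq n|\hat f(q)|-18Ln^{1-\xi}.$$
On the other hand, $S_{j,\alpha}g=S_{j+r,\alpha}f-S_{r,\alpha}f-S_{j,\alpha}f$, so $|S_{j,\alpha}g(x)|\leq3S$ for $j\leq n$. As $n\geq q_{k+1}$, a summation by parts bounds the same sum by $3S(1+2\pi n\|q\alpha\|)\leq22Sn/q_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
The upper bound is classical and holds for all $f$. It is trivial if $\tau=+\infty$. Otherwise $|S_{n,\alpha}f(x)|\leq n\lip_\xi(f)D_n^\xi$, where the discrepancy $D_n$ of $(j\alpha)_{j<n}$ is $O(n^{-1/\tau+\veps})$ for all $\veps>0$ \cite[Chapter 2, Theorems 3.2 and 5.4]{KN}.

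For the lower bound, choose an infinite set $\mathcal K\subset\NN$ along which $\log q_{k+1}/\log q_k\to\tau$, and let
$$\rho(f)=\limsup_{k\in\mathcal K}\,q_k^\xi|\hat f(q_k)|.$$
This is a seminorm on $\mathcal C_0^\xi(\TT)$, and $\rho\leq\lip_\xi$. It does not vanish at $\sum_{k\geq1}q_k^{-\xi}\cos(2\pi q_kx)$, a function which belongs to $\mathcal C_0^\xi(\TT)$ because $q_{k+2}\geq2q_k$. Hence $\{\rho>0\}$ is open and dense.

Let $\rho(f)>2\delta>0$ and choose $B\geq16$ with $18\lip_\xi(f)B^{-\xi}\leq\delta$. We let $k$ tend to infinity through those elements of $\mathcal K$ for which $|\hat f(q_k)|\geq2\delta q_k^{-\xi}$. Let $n=q_l$ be the first denominator which is at least $Bq_k$. If $\tau>1$, then $n=q_{k+1}$ for large $k$. If $\tau=1$, then $q_{k+1}\leq n\leq q_{l-1}^{1+o(1)}\leq(Bq_k)^{1+o(1)}$. In both cases $n=q_{k+1}^{1+o(1)}$, and Lemma \ref{lem:fourier} gives, for every $x$,
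$$\max_{j\leq2n}|S_{j,\alpha}f(x)|\geq\frac\delta{22}\,q_{k+1}q_k^{-\xi}=(2n)^{1-\xi/\tau+o(1)}.$$
Since $1-\xi/\tau>0$, the index at which the maximum is attained tends to infinity, and the lower bound follows.
\end{proof}

\section{Miscellaneous remarks}

\subsection{The critical power of the logarithm}
Let $\theta$ be the infimum of the numbers $a$ such that every $f\in\mathcal C_0(\TT)$ satisfies $S_{n,\alpha}f(x)=O(n^{1/2}(\log n)^a)$ for almost every $(\alpha,x)$. The results of \cite{BBH} give $0\leq\theta\leq3/2$, and Theorem \ref{thm:main} gives $1/8\leq\theta\leq1$.

\begin{question}
Is $\theta=1/8$? Is the critical power the same for $L^2_0(\TT)$ as for $\mathcal C_0(\TT)$?
\end{question}

\subsection{Character sums}
The proof of part (i) of Theorem \ref{thm:main} uses only stationarity and orthogonality. Both hold on $\ZZ/p\ZZ$, $p$ prime, up to time $p$. If we take for $f$ a nonprincipal Dirichlet character modulo $p$, Lemma \ref{lem:maximal} returns the P\'olya--Vinogradov bound $O(p^{1/2}\log p)$. So any gain in the order of magnitude of that lemma, by an argument which remains valid on these finite groups, would also improve the P\'olya--Vinogradov inequality.

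\begin{thebibliography}{99}

\bibitem{AC} A. Avila and P. Candela, \emph{Towers for commuting endomorphisms, and combinatorial applications}, Ann. Inst. Fourier \textbf{66} (2016), 1529--1544.

\bibitem{BBH} F. Bayart, Z. Buczolich and Y. Heurteaux, \emph{Fast and slow points of Birkhoff sums}, Ergodic Theory Dynam. Systems \textbf{40} (2020). Numbering as in arXiv:1901.03504.

\bibitem{Col} L. Colzani, \emph{Speed of convergence of Weyl sums over Kronecker sequences}, Monatsh. Math. \textbf{200} (2023), 209--228.

\bibitem{CGM} L. Colzani, B. Gariboldi and A. Monguzzi, \emph{Summability and speed of convergence in an ergodic theorem}, J. Math. Anal. Appl. \textbf{536} (2024), 128190.

\bibitem{Cu} C. Cuny, \emph{Invariance principles under the Maxwell--Woodroofe condition in Banach spaces}, Ann. Probab. \textbf{45} (2017), 1578--1611.

\bibitem{FK} A. Fedotov and F. Klopp, \emph{An exact renormalization formula for Gaussian exponential sums and applications}, Amer. J. Math. \textbf{134} (2012), 711--748.

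\bibitem{FJK} H. Fiedler, W. Jurkat and O. K\"orner, \emph{Asymptotic expansions of finite theta series}, Acta Arith. \textbf{32} (1977), 129--146.

\bibitem{GMO} J. Griffin, J. Marklof and T. Osman, \emph{Limit laws for Siegel theta sums}, arXiv:2611.34514.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. \textbf{138} (1999), 451--494.

\bibitem{Kr} U. Krengel, \emph{On the speed of convergence in the ergodic theorem}, Monatsh. Math. \textbf{86} (1978), 3--6.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.

\bibitem{LV} P. Liardet and D. Voln\'y, \emph{Sums of continuous and differentiable functions in dynamical systems}, Israel J. Math. \textbf{98} (1997), 29--60.

\bibitem{MW1} J. Marklof and M. Welsh, \emph{Bounds for theta sums in higher rank I}, arXiv:2108.01040.

\bibitem{MW2} J. Marklof and M. Welsh, \emph{Bounds for theta sums in higher rank II}, arXiv:2305.06995.

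\bibitem{Ma} J. M. Marstrand, \emph{On Khinchin's conjecture about strong uniform distribution}, Proc. London Math. Soc. \textbf{21} (1970), 540--556.

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. \textbf{113} (2002), 133--192.

\bibitem{QW} A. Quas and M. Wierdl, \emph{Rates of divergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 233--262.

\bibitem{Rio} E. Rio, \emph{Vitesses de convergence dans la loi forte pour des suites d\'ependantes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 469--474.

\bibitem{Wu} W. B. Wu, \emph{Strong invariance principles for dependent random variables}, Ann. Probab. \textbf{35} (2007), 2294--2320.

\end{thebibliography}

\end{document}
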